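\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}

\begin{document}

\title[Powers of sums of ideals in arbitrary characteristic]{Depth and regularity of powers of sums of ideals in arbitrary characteristic}
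\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be homogeneous ideals in disjoint sets of variables over a field $k$. H\`a, Trung and Trung bounded the depth and the regularity of $(I+J)^n$. Nguyen and Vu proved that these bounds are equalities in characteristic zero, and expected the same over every field. We give exact formulae over an arbitrary field, and we show that in every positive characteristic both bounds can miss the true values by arbitrarily large amounts. Our examples also yield powers of ideals that are not Golod, and ideals for which $A/I^n$ and $I^{n-1}/I^n$ have different associated primes.
\end{abstract}
\maketitle

\section*{Introduction}

Exact homological information about an individual power of an ideal is rarely available. One may hope for it when the ideal is a sum of two ideals that share no variables. Let $A$ and $B$ be standard graded polynomial rings over a field $k$, let $R=A\otimes_kB$, and let $I\subset A$ and $J\subset B$ be nonzero proper homogeneous ideals. With $i,j$ running over the positive integers, put
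\begin{align*}
\delta_n(I,J)&=\min_{\substack{i+j=n+1-\varepsilon\\ \varepsilon\in\{0,1\}}}\{\depth A/I^i+\depth B/J^j+\varepsilon\},\\
\rho_n(I,J)&=\max_{\substack{i+j=n+1-\varepsilon\\ \varepsilon\in\{0,1\}}}\{\reg A/I^i+\reg B/J^j+\varepsilon\}.
\end{align*}
The first main theorem of H\`a, Trung and Trung \cite[Theorem 2.4]{HTT} says that
\begin{equation}\tag{$*$}\label{bounds}
\depth R/(I+J)^n\ge\delta_n(I,J),\qquad \reg R/(I+J)^n\le\rho_n(I,J).
\end{equation}
Nguyen and Vu \cite[Theorem 1.1]{NV} proved that both are equalities if $\chara k=0$ or if $I$ and $J$ are monomial ideals, and they expected this to remain true in positive characteristic. This paper answers the resulting question.
\medskip

\noindent{\bf Question 1.} What are the depth and the regularity of $R/(I+J)^n$ over an arbitrary field? Are they always $\delta_n(I,J)$ and $\rho_n(I,J)$?
\medskip

The proof in \cite{NV} rests on the vanishing of the maps $\Tor^A_h(A/I^i,k)\to\Tor^A_h(A/I^{i-1},k)$ for $h\ge1$, which in characteristic zero is due to Ahangari Maleki \cite{AM}, following Herzog and Huneke \cite{HHu}. Nguyen and Tran \cite[Example 3.9]{NT} found an ideal in characteristic $2$ for which one of these maps is nonzero. Their example blocks the method but leaves the equalities undecided. For the related problem on fiber products, the formulae known in characteristic zero were later extended to all fields by a different method \cite{DNS}.

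Our first result takes these maps into account. For fixed $h$ and $e$, the sequence
$$\Tor_h^A(A/I^n,k)_e\to\cdots\to\Tor_h^A(A/I^2,k)_e\to\Tor_h^A(A/I,k)_e$$
splits into strings of one-dimensional spaces, each supported on an interval $[a,b]\subseteq[1,n]$. We call such a string $\sigma$ a \emph{bar} of $I$, and set $\depth\sigma=\dim A-h$ and $\reg\sigma=e-h$. For a bar $\sigma$ of $I$ on $[a,b]$ and a bar $\tau$ of $J$ on $[c,d]$, put
\begin{equation}\tag{$**$}\label{admissible}
\varepsilon(\sigma,\tau)=
\begin{cases}
0&\text{if } a+c\le n+1\le\min\{a+d,\,b+c\},\\
1&\text{if } \max\{a+d,\,b+c\}\le n\le b+d.
\end{cases}
\end{equation}
The pair $(\sigma,\tau)$ is \emph{admissible} if one of the two cases occurs.
\medskip

\noindent{\bf Theorem \ref{formula}.} Over any field and for all $n\ge1$, we have\par
{\rm (i)} $\depth R/(I+J)^n=\min\{\depth\sigma+\depth\tau+\varepsilon(\sigma,\tau)\}$,\par
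{\rm (ii)} $\reg R/(I+J)^n=\max\{\reg\sigma+\reg\tau+\varepsilon(\sigma,\tau)\}$,\par
\noindent where $(\sigma,\tau)$ runs over the admissible pairs.
\medskip

The theorem in fact determines all graded Betti numbers of $R/(I+J)^n$, and it contains \eqref{bounds} and the theorem of Nguyen and Vu. Its proof uses the computation with intervals that underlies the K\"unneth formulae of persistent homology \cite{PSS,BM,GP}.

Our second result shows that the answer to the second half of Question 1 is negative in every positive characteristic.
\medskip

\noindent{\bf Theorem \ref{failure}.} Let $\chara k=p>0$, let $q>1$ be a power of $p$, and let $D\ge1$. There exist a homogeneous ideal $I$ and a monomial ideal $J$ such that for all $2\le n\le q$ we have\par
{\rm (i)} $\depth R/(I+J)^n=D$, whereas $\delta_n(I,J)=0$,\par
{\rm (ii)} $\reg R/(I+J)^n\le\rho_n(I,J)-D$.
\medskip

Thus the bounds \eqref{bounds} are equalities for all ideals over $k$ if and only if $\chara k=0$. Moreover, in positive characteristic no formula in the depths of the powers of $I$ and $J$ can compute $\depth R/(I+J)^n$ (Corollary \ref{noformula}).

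For Theorem \ref{failure} it is not enough to make one map on $\Tor$ nonzero. All the classes that govern the depth and the regularity must survive. We achieve this with an ideal $I$ and an element $g$ such that the ideals $I^i:g$, $i\le q$, are equal and primary to the maximal ideal, while the rings $A/(I^i+(g))$ have large depth and small regularity (Theorem \ref{ideal}). The characteristic enters only through an identity $X^q=(X-Y)^q+Y^q$. An identity of the same kind underlies the example of Eisenbud and Mazur \cite{EM} on symbolic squares.

The ideal $I$ has two further applications. It satisfies $\Ass A/I^n\ne\Ass I^{n-1}/I^n$ (Proposition \ref{ass}). Nguyen and Tran asked whether this can happen in characteristic zero, and noted that they knew no example in any characteristic \cite[Question 3.1]{NT}. We settle only the case of positive characteristic. The ideal also shows that the theorem of Herzog and Huneke \cite{HHu} that powers of ideals are Golod fails in every positive characteristic (Proposition \ref{golod}), which answers a question raised in \cite{AM}.

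Section 1 contains conventions and the results that we quote. Theorem \ref{formula} is proved in Section 2. Section 3 constructs the ideal $I$, and Section 4 derives Theorem \ref{failure} and the applications.

\section{Preliminaries}

Here we fix conventions and record some standard facts. Let $S$ be a polynomial ring over $k$ whose variables have positive degrees, not necessarily equal to $1$. For a nonzero finitely generated graded $S$-module $M$, let $\beta_{h,e}(M)=\dim_k\Tor^S_h(M,k)_e$. Then
$$\depth M=\dim S-\max\{h\mid\beta_{h,e}(M)\ne0\text{ for some }e\},$$
and we define $\reg M=\max\{e-h\mid\beta_{h,e}(M)\ne0\}$. For the standard grading this is the Castelnuovo--Mumford regularity. The long exact sequence of $\Tor$ gives the following rules.

\begin{lemma}\label{ses}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of such modules. Then\par
{\rm (i)} $\depth M\ge\min\{\depth M',\depth M''\}$ and $\reg M\le\max\{\reg M',\reg M''\}$,\par
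{\rm (ii)} $\depth M'\ge\min\{\depth M,\depth M''+1\}$ and $\reg M'\le\max\{\reg M,\reg M''+1\}$,\par
{\rm (iii)} $\reg M=\reg M'$ if $\reg M''+1<\reg M'$.
\end{lemma}

Nonstandard gradings can be removed as follows.

\begin{lemma}\label{standard}
Let $A$ be the standard graded polynomial ring on the variables of $S$, and map $S$ to $A$ by sending each variable $t$ to $t^{\deg t}$. Then $A$ is free over $S$, and $M\otimes_SA$ has the same graded Betti numbers, depth and regularity as $M$.
\end{lemma}

\begin{proof}
The map is graded and free, and it sends the variables into the maximal homogeneous ideal. Hence it preserves minimal graded free resolutions.
\end{proof}

We quote two more results.

\begin{lemma}\label{initial}\cite[Theorem 8.29]{MS}
For a homogeneous ideal $\fc\subset S$ and any monomial order, $\beta_{h,e}(S/\fc)\le\beta_{h,e}(S/\ini(\fc))$ for all $h,e$.
\end{lemma}

\begin{lemma}\label{monomial}\cite[Section 4]{NV}
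If $J$ is a proper monomial ideal of a polynomial ring $B$ over any field, then $\Tor^B_h(B/J^j,k)\to\Tor^B_h(B/J^{j-1},k)$ is zero for all $h\ge1$ and $j\ge2$.
\end{lemma}

Fix $n\ge1$. By a \emph{tower} we mean a sequence of linear maps $V_n\to\cdots\to V_1$. We set $V_0=0$ and write $\bar v\in V_{i-1}$ for the image of $v\in V_i$. For $1\le a\le b\le n$, let $U[a,b]$ be the tower that has $k$ in the positions $a,\dots,b$, identity maps between them, and $0$ elsewhere. Every tower of finite-dimensional spaces is a direct sum of towers $U[a,b]$, with uniquely determined multiplicities \cite{Ga}. Explicitly, if $r_{a,b}$ is the rank of $V_b\to V_a$, and $r_{0,b}=r_{a,n+1}=0$, then $U[a,b]$ occurs
$$r_{a,b}-r_{a-1,b}-r_{a,b+1}+r_{a-1,b+1}$$
times.

Let $A,B,R,I,J$ be as in the introduction. The \emph{bars} of $I$ are the summands $U[a,b]$ of the towers $(\Tor_h^A(A/I^i,k)_e)_{i\le n}$, counted with multiplicity. For such a bar $\sigma$ we write $h(\sigma)=h$ and $e(\sigma)=e$. Thus $\depth A/I^i$ is the minimum of $\depth\sigma$, and $\reg A/I^i$ is the maximum of $\reg\sigma$, over the bars whose interval contains $i$. Since $I$ is nonzero and proper, both values are attained by bars with $h(\sigma)\ge1$.

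\section{Betti numbers of $R/(I+J)^n$}

In this section $k$ is arbitrary. We present $R/(I+J)^n$ as the kernel of a map built from two towers, and then apply $\Tor$. For towers $V$ and $W$, define
$$\Phi\colon\bigoplus_{i+j=n+1}V_i\otimes_kW_j\longrightarrow\bigoplus_{i+j=n}V_i\otimes_kW_j,\qquad v\otimes w\longmapsto\bar v\otimes w-v\otimes\bar w,$$
where $i,j\ge1$. This construction commutes with direct sums in $V$ and in $W$.

\begin{lemma}\label{interval}
Let $V=U[a,b]$ and $W=U[c,d]$.\par
{\rm (i)} If $a+c\le n+1\le\min\{a+d,b+c\}$, then $\ker\Phi$ is spanned by the sum of the standard basis vectors of the source, which is nonzero. Otherwise $\ker\Phi=0$.\par
{\rm (ii)} If $\max\{a+d,b+c\}\le n\le b+d$, then $\dim_k\coker\Phi=1$. Otherwise $\coker\Phi=0$.
\end{lemma}

\begin{proof}
The basis vectors of the source and of the target are the lattice points of the rectangle $[a,b]\times[c,d]$ on the lines $i+j=n+1$ and $i+j=n$, respectively. Order the lattice points of these two lines as a staircase
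$$\dots,\ (i-1,j),\ (i,j),\ (i,j-1),\ (i+1,j-1),\ \dots\qquad(i+j=n+1).$$
The first coordinate never decreases and the second never increases. Hence the points in the rectangle form a segment of the staircase, possibly empty. The map $\Phi$ sends a source point to its predecessor minus its successor, where points outside the segment count as $0$.

It follows that $\ker\Phi\ne0$ exactly when the segment begins and ends with source points, and then the sum of the source points spans the kernel. This happens if and only if $(a,n+1-a)$ and $(n+1-c,c)$ lie in the rectangle, which is the condition in (i). Likewise, $\coker\Phi\ne0$ exactly when the segment begins and ends with target points, and then the cokernel has dimension $1$. This happens if and only if $(n-d,d)$ and $(b,n-b)$ lie in the rectangle, which is the condition in (ii).
\end{proof}

\begin{lemma}\label{sequence}
There is an exact sequence of graded $R$-modules
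$$0\to R/(I+J)^n\to\bigoplus_{i+j=n+1}A/I^i\otimes_kB/J^j\xrightarrow{\ \Phi\ }\bigoplus_{i+j=n}A/I^i\otimes_kB/J^j\to0.$$
\end{lemma}

\begin{proof}
The first map is the diagonal one, which exists because $(I+J)^n\subseteq I^iR+J^jR$ for $i+j=n+1$. Lift $k$-bases of $I^{a-1}/I^a$, $a=1,\dots,n$, to $A$. This writes the tower $(A/I^i)_{i\le n}$ as a direct sum of towers $U[a,n]$. Do the same for $B$, with index $c$. Since $(I+J)^n=\sum_{i=0}^nI^i\otimes_kJ^{n-i}$, the products of basis elements with $a+c\le n+1$ form a basis of $R/(I+J)^n$. Now apply Lemma \ref{interval} with $b=d=n$. The cokernel is always zero. The kernel is nonzero exactly when $a+c\le n+1$, and then it is spanned by the diagonal image of the corresponding product.
\end{proof}

We can now prove the exact formulae. Recall that admissible pairs were defined by \eqref{admissible}.

\begin{theorem}\label{formula}
For all $n\ge1$, the Betti number $\beta_{h,e}(R/(I+J)^n)$ is the number of admissible pairs $(\sigma,\tau)$ with
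$$h(\sigma)+h(\tau)-\varepsilon(\sigma,\tau)=h\quad\text{and}\quad e(\sigma)+e(\tau)=e.$$
In particular, with $(\sigma,\tau)$ running over all admissible pairs,\par
{\rm (i)} $\depth R/(I+J)^n=\min\{\depth\sigma+\depth\tau+\varepsilon(\sigma,\tau)\}$,\par
{\rm (ii)} $\reg R/(I+J)^n=\max\{\reg\sigma+\reg\tau+\varepsilon(\sigma,\tau)\}$.
\end{theorem}

\begin{proof}
Apply $\Tor^R(-,k)$ to Lemma \ref{sequence}. There are natural bigraded isomorphisms
$$\Tor^R(M\otimes_kM',k)\cong\Tor^A(M,k)\otimes_k\Tor^B(M',k).$$
Hence the map induced by $\Phi$ is the map $\Phi$ of the towers $(\Tor^A(A/I^i,k))$ and $(\Tor^B(B/J^j,k))$. Write $\Phi_h$ for its part of homological degree $h$. We obtain exact sequences of graded vector spaces
$$0\to\coker\Phi_{h+1}\to\Tor^R_h(R/(I+J)^n,k)\to\ker\Phi_h\to0.$$
Decompose both towers into bars. By Lemma \ref{interval}, a pair with $\varepsilon=0$ contributes one dimension to the kernel, a pair with $\varepsilon=1$ contributes one dimension to the cokernel, and the other pairs contribute nothing.
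\end{proof}

The intervals of an admissible pair contain integers $i$ and $j$ with $i+j=n+1-\varepsilon(\sigma,\tau)$. So Theorem \ref{formula} implies \eqref{bounds}. The proof uses only that the powers form descending chains, and it therefore applies equally to the binomial sums of filtrations studied in \cite{HNTT1}.

When the maps on $\Tor$ vanish for just one of the two ideals, the bars can be eliminated from the formulae.

\begin{corollary}\label{onesided}
Assume that $\Tor^B_h(B/J^j,k)\to\Tor^B_h(B/J^{j-1},k)$ is zero for all $h\ge1$ and $2\le j\le n$. This holds if $J$ is a monomial ideal. Then for every $I$, with $i,j\ge1$,\par
{\rm (i)} $\displaystyle\depth R/(I+J)^n=\min_{i+j=n+1}\{\depth I^{i-1}/I^i+\depth B/J^j\}$,\par
{\rm (ii)} $\displaystyle\reg R/(I+J)^n=\max_{i+j=n+1}\{\reg I^{i-1}/I^i+\reg B/J^j\}$.
\end{corollary}

\begin{proof}
The claim on monomial ideals is Lemma \ref{monomial}. The ideal $J$ has one bar $\tau_0$ with $h(\tau_0)=e(\tau_0)=0$, which lies on $[1,n]$. Each other bar $\tau$ lies on an interval $[j,j]$. Put $i=n+1-j$. A bar $\sigma$ on $[a,b]$ forms an admissible pair with $\tau$ exactly when $a=i$, with $\varepsilon=0$, or $b=i-1$, with $\varepsilon=1$. These bars index bases of the kernel and of the cokernel of
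$$\Tor^A(A/I^i,k)\to\Tor^A(A/I^{i-1},k).$$
Together, with the cokernel lowered by one homological degree, they index a basis of $\Tor^A(I^{i-1}/I^i,k)$. So the pairs with $\tau\ne\tau_0$ give the right-hand sides of (i) and (ii).

The pair $(\sigma,\tau_0)$ is admissible exactly when $b=n$, with $\varepsilon=0$. These pairs give the values $\depth A/I^n+\dim B$ and $\reg A/I^n$. They do not affect the result, by Lemma \ref{ses}(i), since $A/I^n$ is filtered by the modules $I^{i-1}/I^i$ with $i\le n$.
\end{proof}

The next lemma is the differentiation argument behind \cite[Proposition 3.5]{AM}, with the degrees recorded.

\begin{lemma}\label{euler}
If $e\ne0$ in $k$, then $\Tor^A_h(A/I^i,k)_e\to\Tor^A_h(A/I^{i-1},k)_e$ is zero.
\end{lemma}

\begin{proof}
View the Koszul complex of $A$ as the algebra $\Omega$ of differential forms, with differential the contraction $\iota$ with the Euler vector field. On forms of total degree $e$ we have $\iota\mathrm d+\mathrm d\iota=e$. Moreover $\mathrm d(I^i\Omega)\subseteq I^{i-1}\Omega$. If $\omega$ has degree $e$ and $\iota\omega\in I^i\Omega$, then $e\omega\equiv\iota(\mathrm d\omega)$ modulo $I^{i-1}\Omega$.
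\end{proof}

\begin{corollary}\label{equality}
Assume that $e\ne0$ in $k$ whenever $h\ge1$ and $\beta_{h,e}(A/I^i)$ or $\beta_{h,e}(B/J^i)$ is nonzero for some $i\le n$. Then both bounds \eqref{bounds} are equalities.
\end{corollary}

\begin{proof}
By Lemma \ref{euler}, every bar with $h\ge1$ lies on a single point. Bars on $[i,i]$ and $[j,j]$ with $i+j=n+1-\varepsilon$, $\varepsilon\in\{0,1\}$, form an admissible pair with this value of $\varepsilon$. So every term of $\delta_n(I,J)$ and $\rho_n(I,J)$ occurs in Theorem \ref{formula}.
\end{proof}

This recovers the theorem of Nguyen and Vu in characteristic zero. With Lemma \ref{monomial} in place of Lemma \ref{euler}, the same proof gives their theorem for monomial ideals.

\section{Depth and regularity of $I^{n-1}/I^n$}

Throughout this section, $\chara k=p>0$, $q>1$ is a power of $p$, and $s\ge1$ is an integer. Our goal is an ideal $I$ for which $I^{n-1}/I^n$ has much larger depth and much smaller regularity than $A/I^n$, for all $2\le n\le q$. We first work in a ring $S$ with a nonstandard grading. No attempt is made to keep the number of variables small.

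Put $m=2q$ and choose a prime $Q\ge m+2$. The variables of $S$ are a variable $w$ and $s$ disjoint \emph{blocks}. Block $j$ consists of five variables $x_j,v_j,v_j',z_j,z_j'$ and of $mQ$ variables
$$y_{j,a,b}\qquad(1\le a\le m,\ b\in\FF_Q),$$
which we call \emph{points}. A \emph{line} of block $j$ is a set $\{y_{j,a,ca+c'}\mid1\le a\le m\}$ with $c,c'\in\FF_Q$. A block has $Q^2$ lines, each point lies on $Q$ lines, and two distinct lines share at most one point. In particular, no line is covered by $q$ other lines. This is the cover-free family of Kautz and Singleton \cite{KS}.

Let $E_j$ be the set of pairs $\alpha=(j,t)$, where $t$ is $w$ or a variable of block $j$, and write $t_\alpha=t$. Since $|E_j|=mQ+6\le Q^2-Q$, we can choose pairwise distinct lines $\ell_\alpha$ of block $j$, for $\alpha\in E_j$, such that $t_\alpha\notin\ell_\alpha$.

Let $L=s(mQ+4)+1$ be the number of variables other than $x_1,\dots,x_s$, and put
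$$K=2qL,\qquad N=(m+1)K,\qquad u=w^N,\qquad g=u^q.$$
For $\alpha=(j,t)$, define
$$\zeta_\alpha=\theta_\alpha\prod_{y\in\ell_\alpha}y^K,\qquad\text{where}\quad
\theta_\alpha=\begin{cases}
v_j^K&\text{if }t=x_j,\\
v_j'z_j^K&\text{if }t=v_j,\\
v_jz_j^K&\text{if }t=v_j',\\
(z_j')^{K+1}&\text{if }t=z_j,\\
z_j^{K+1}&\text{otherwise.}
\end{cases}$$
The monomial $\zeta_\alpha$ involves only variables of block $j$, and it is coprime to $t_\alpha u$. Let $\fb_j\subset S$ be the ideal generated by
$$t_\alpha u-\zeta_\alpha\quad(\alpha\in E_j)\qquad\text{and}\qquad(yy')^{qK}\quad(y\ne y'\text{ points of block }j).$$

We use the following gradings. The \emph{weight} $\wt$ is $0$ on $x_1,\dots,x_s$ and $1$ on the other variables. The grading $\varphi_j$ is $K$ on $x_j$, $1$ on $v_j$ and $v_j'$, and $0$ on the other variables. The monomials $\theta_\alpha$ were chosen so that all the generators above are homogeneous for $\wt,\varphi_1,\dots,\varphi_s$. We grade $S$ by $\deg=\wt+\varphi_1+\cdots+\varphi_s$. Thus $\deg x_j=K$, and the variables of weight $1$ have degree $1$ or $2$.

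Let $\qq$ be the ideal generated by the variables of weight $1$. With $t$ running over all variables of $S$, put
$$f=g\prod_tt^{q-1},\qquad d=\wt f+1,\qquad\fa=\fb_1+\cdots+\fb_s+\qq^d.$$
We have $d\le qN+qL=(2q^2+q+\frac12)K$, and therefore
\begin{equation}\label{dbound}
d\le3q^2K.
\end{equation}

We begin with linear functionals that certify non-membership in these ideals. A monomial is \emph{small in block $j$} if each point of block $j$ occurs in it with exponent less than $K/2$. For $\Gamma\subseteq\{1,\dots,s\}$, let $E_\Gamma=\bigcup_{j\in\Gamma}E_j$. For a monomial $\lambda$, let $\Omega_\Gamma(\lambda)$ be the set of those monomials of $S$ that can be written as
\begin{equation}\label{class}
\lambda\prod_{\alpha\in E_\Gamma}\Big(\frac{\zeta_\alpha}{t_\alpha u}\Big)^{n_\alpha}\qquad\text{with integers }n_\alpha\ge0.
\end{equation}
They all have the same weight and degree as $\lambda$. Let $F_{\Gamma,\lambda}\colon S\to k$ be the linear map that adds up the coefficients of the monomials in $\Omega_\Gamma(\lambda)$.

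\begin{lemma}\label{functional}
Assume that $\lambda$ is small in every block $j\in\Gamma$, that $\deg_w\lambda<(q+1)N$, and that $t^qg\nmid\lambda$ for every variable $t$. Then\par
{\rm (i)} $F_{\Gamma,\lambda}$ vanishes on $\sum_{j\in\Gamma}\fb_j$,\par
{\rm (ii)} $\lambda$ is the only element of $\Omega_\Gamma(\lambda)$ that is small in every block $j\in\Gamma$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\Gamma(\lambda)$, and let $\mu\in\Omega$ be given by \eqref{class}. The exponent of $w$ shows that $\sum n_\alpha\le q$. For a point $y$ of a block in $\Gamma$, let $n(y)$ be the sum of the $n_\alpha$ with $y\in\ell_\alpha$. Then
\begin{equation}\label{digits}
Kn(y)-q\le\deg_y\mu<Kn(y)+K/2.
\end{equation}
If $n_\alpha>0$, then the points of $\ell_\alpha$ have exponent at least $K-q\ge K/2$ in $\mu$. This proves (ii).

For (i), let $\nu$ be a monomial and $\alpha\in E_\Gamma$. If $\nu t_\alpha u\in\Omega$, then $\nu\zeta_\alpha\in\Omega$, as we see by increasing $n_\alpha$. Conversely, suppose that $\mu=\nu\zeta_\alpha\in\Omega$. By \eqref{digits}, $n(y)\ge1$ for all $y\in\ell_\alpha$. So $\ell_\alpha$ is covered by the lines $\ell_\beta$ with $n_\beta>0$, of which there are at most $q$. This forces $n_\alpha>0$, and hence $\nu t_\alpha u\in\Omega$. Therefore $F_{\Gamma,\lambda}$ vanishes on $\nu(t_\alpha u-\zeta_\alpha)$.

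Finally, suppose that $(yy')^{qK}$ divides $\mu\in\Omega$, where $y\ne y'$ are points of a block in $\Gamma$. By \eqref{digits}, $n(y)=n(y')=q$. Thus every line $\ell_\alpha$ with $n_\alpha>0$ contains both $y$ and $y'$. There is only one such $\alpha$, so $n_\alpha=q$ and $\mu\,t_\alpha^qg=\lambda\zeta_\alpha^q$. Since $\zeta_\alpha$ is coprime to $t_\alpha u$, we get $t_\alpha^qg\mid\lambda$, a contradiction.
\end{proof}

Let $\nn\subset S$ be the ideal generated by the $q$th powers of all the variables.

\begin{proposition}\label{colon}
$\fa^i:g=\nn$ for all $1\le i\le q$.
\end{proposition}

\begin{proof}
Every variable of $S$ is $t_\alpha$ for some $\alpha$. In characteristic $p$ we have
$$t_\alpha^qg=(t_\alpha u-\zeta_\alpha)^q+\zeta_\alpha^q.$$
Group the $2q$ points of $\ell_\alpha$ into $q$ pairs. This shows that $\zeta_\alpha^q$ is divisible by a product of $q$ generators $(yy')^{qK}$. Hence $\nn g\subseteq\fa^q$.

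The monomial $\lambda=f$ satisfies the hypotheses of Lemma \ref{functional} for $\Gamma=\{1,\dots,s\}$. So $F_{\Gamma,f}$ vanishes on $\fb_1+\cdots+\fb_s$. It vanishes on $\qq^d$ because $\wt f<d$, and $F_{\Gamma,f}(f)=1$. Thus $f\notin\fa$. Since $f/g$ spans the socle of $S/\nn$, it follows that $\fa:g=\nn$.
\end{proof}

Next we study the powers of $\fa$ modulo $g$. Fix a monomial order on $S$ that first compares the total degrees in the points. The following lemma says that $x_j$ enters the initial ideal only together with a high power of a point of block $j$.

\begin{lemma}\label{sparse}
Let $\fc=\fa^i+(g)$ with $1\le i\le q$. Let $\mu$ be a minimal monomial generator of $\ini(\fc)$ that is divisible by $x_j$. Then\par
{\rm (i)} $\mu$ is not small in block $j$,\par
{\rm (ii)} $\deg_{x_j}\mu<4q^3$.
\end{lemma}

\begin{proof}
The ideal $\fc$ contains $g$ and $\qq^{qd}$. Since $\mu/x_j\notin\ini(\fc)$, we have $g\nmid\mu$ and $\wt\mu<qd$.

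(i) Define a $k$-linear map $\pi\colon S\to S$ by
$$\pi(\phi)=\sum_\lambda F_{\{j\},\lambda}(\phi)\,\lambda,$$
where $\lambda$ runs over the monomials that are small in block $j$ and not divisible by $g$. The sum is finite because $\pi$ preserves degrees. Each such $\lambda$ satisfies the hypotheses of Lemma \ref{functional}. The map $\pi$ has the following properties.
\begin{enumerate}
\item[(a)] $\pi(\fb_j)=0$, and $\pi(\qq^e)\subseteq\qq^e$ for all $e\ge0$.
\item[(b)] If $\nu$ is a monomial, then $\pi(\nu)$ involves only monomials $\le\nu$. If $\nu$ is small in block $j$ and $g\nmid\nu$, then $\pi(\nu)=\nu$.
\item[(c)] If $\gamma\in S$ involves no variable of block $j$, then $\pi(\gamma\phi)\equiv\gamma\,\pi(\phi)$ modulo $(g)$ for all $\phi\in S$.
\end{enumerate}
Indeed, (a) follows from Lemma \ref{functional}(i) and the fact that $\pi$ preserves weights. Property (b) follows from the inequalities $t_\alpha u<\zeta_\alpha$ and Lemma \ref{functional}(ii). For (c), we may assume that $\gamma$ and $\phi$ are monomials. The $\zeta_\alpha$ with $\alpha\in E_j$ involve only variables of block $j$. Hence $\gamma\phi\in\Omega_{\{j\}}(\lambda)$ if and only if $\lambda=\gamma\lambda'$ for a monomial $\lambda'$ with $\phi\in\Omega_{\{j\}}(\lambda')$. So $\pi(\gamma\phi)$ is obtained from $\gamma\,\pi(\phi)$ by deleting the monomials divisible by $g$.

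Now put
$$\fc'=\Big(\sum_{l\ne j}\fb_l+\qq^d\Big)^i+(g).$$
Then $\fc'\subseteq\fc\subseteq\fc'+\fb_j$. The ideal $\fc'$ is a sum of ideals $\gamma\qq^e$ in which $\gamma$ involves no variable of block $j$. By (a) and (c), $\pi(\fc)\subseteq\fc'$.

Suppose that $\mu$ is small in block $j$, and write $\mu=\ini(\phi)$ with $\phi\in\fc$. By (b), $\mu=\ini(\pi(\phi))\in\ini(\fc')$. But $\fc'$ is generated by polynomials that do not involve $x_j$, and hence so is $\ini(\fc')$. Therefore $\mu/x_j\in\ini(\fc')\subseteq\ini(\fc)$, a contradiction.

(ii) The ideal $\fc$ has generators that are homogeneous for $\wt$ and $\varphi_j$ and have degree at most $q$ in $x_j$. So we can write $\mu=\ini(\phi)$, where $\phi$ is a linear combination of products $\nu\gamma$ of a monomial $\nu$ and such a generator $\gamma$, and each $\nu\gamma$ has the same weight and $\varphi_j$-degree as $\mu$. For a monomial $\mu'$ of $\nu\gamma$, \eqref{dbound} gives
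$$K\deg_{x_j}\mu'\ \ge\ \varphi_j(\mu')-\wt\mu'\ =\ \varphi_j(\mu)-\wt\mu\ >\ K\deg_{x_j}\mu-3q^3K.$$
Hence $\deg_{x_j}\nu>\deg_{x_j}\mu-3q^3-q$. If $\deg_{x_j}\mu\ge4q^3$, then $x_j$ divides every $\nu$. Then $\phi/x_j\in\fc$ and $\mu/x_j\in\ini(\fc)$, again a contradiction.
\end{proof}

In the next estimates it is essential that the constants $6q^3$ and $25q^6$ do not depend on $s$.

\begin{proposition}\label{estimate}
For all $1\le i\le q$, we have\par
{\rm (i)} $\depth S/(\fa^i+(g))\ge s-6q^3$,\par
{\rm (ii)} $\reg S/(\fa^i+(g))\le25q^6K$.
\end{proposition}

\begin{proof}
Put $\fc=\fa^i+(g)$. By Lemma \ref{initial}, it suffices to prove the bounds for $S/\ini(\fc)$. Let $T=k[x_1,\dots,x_s]=S/\qq$. The $\qq$-adic filtration of $S/\ini(\fc)$ is finite, and its factors are direct sums of modules
$$M_\nu=(T/\fc_\nu)(-\deg\nu),\qquad\fc_\nu=(\ini(\fc):\nu)\cap T.$$
Here $\nu$ runs over the monomials in the variables of weight $1$ that are not in $\ini(\fc)$. By \eqref{dbound}, $\wt\nu<qd\le3q^3K$. By Lemma \ref{ses}(i), it suffices to prove the bounds for each $M_\nu$.

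Since $\wt\nu<3q^3K$, there are at most $6q^3$ blocks in which $\nu$ is not small. For each minimal monomial generator $\xi$ of $\fc_\nu$, there is a divisor $\nu'$ of $\nu$ such that $\xi\nu'$ is a minimal generator of $\ini(\fc)$. By Lemma \ref{sparse}, $\fc_\nu$ is therefore generated by monomials in at most $6q^3$ of the $x_j$, with exponents less than $4q^3$. This gives $\depth M_\nu\ge s-6q^3$.

By the Taylor resolution, the shifts in the minimal resolution of $T/\fc_\nu$ over $T$ are at most the degree of the least common multiple of the generators, hence at most $24q^6K$. To get a resolution over $S$, we tensor with the Koszul complex on the $L$ variables of weight $1$. This raises the shifts by at most $2L\le K$. Finally, $\deg\nu\le2\wt\nu\le6q^3K$. Hence $\reg M_\nu\le(24q^6+6q^3+1)K\le25q^6K$.
\end{proof}

Combining the two propositions gives the required ideal.

\begin{theorem}\label{ideal}
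For every $D\ge1$ there exist a standard graded polynomial ring $A$ over $k$ with maximal homogeneous ideal $\mm$, a nonzero proper homogeneous ideal $I\subset A$, and an integer $\kappa$ such that\par
{\rm (i)} $\depth A/I^i=0$ and $\reg A/I^i=\kappa$ for $1\le i\le q$,\par
{\rm (ii)} $\depth I^{i-1}/I^i\ge D$ and $\reg I^{i-1}/I^i\le\kappa-D$ for $2\le i\le q$,\par
{\rm (iii)} $I^q:\mm\not\subseteq I$.
\end{theorem}

\begin{proof}
Take $s=25q^6+D+2$. Let $A$ be as in Lemma \ref{standard}, and let $I=\fa A$. By that lemma, it suffices to prove (i) and (ii) for $\fa\subset S$.

For $1\le i\le q$, Proposition \ref{colon} gives an exact sequence
$$0\to(S/\nn)(-\deg g)\to S/\fa^i\to S/(\fa^i+(g))\to0.$$
The first module has finite length, so $\depth S/\fa^i=0$. Let $\kappa$ be its regularity. The Koszul complex shows that
$$\kappa=\deg g+\sum_t(q\deg t-1)\ \ge\ sK\ \ge\ 25q^6K+D+2.$$
By Proposition \ref{estimate}(ii) and Lemma \ref{ses}(iii), $\reg S/\fa^i=\kappa$. This proves (i).

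Let $2\le i\le q$. By Proposition \ref{colon}, $\fa^{i-1}\cap(g)=\nn g\subseteq\fa^i$. Hence $\fa^{i-1}\cap(\fa^i+(g))=\fa^i$, and the sequence
$$0\to\fa^{i-1}/\fa^i\to S/(\fa^i+(g))\to S/(\fa^{i-1}+(g))\to0$$
is exact. Proposition \ref{estimate} and Lemma \ref{ses}(ii) now give
$$\depth\fa^{i-1}/\fa^i\ge s-6q^3\ge D,\qquad\reg\fa^{i-1}/\fa^i\le25q^6K+1\le\kappa-D.$$
This proves (ii).

By flatness, $I:g=I^q:g=\nn A$, and this ideal is $\mm$-primary. If $\phi$ represents a nonzero element of the socle of $A/\nn A$, then $\phi g\in(I^q:\mm)\setminus I$. This proves (iii).
\end{proof}

\section{Sums of ideals in positive characteristic}

We keep the assumptions that $\chara k=p>0$ and that $q>1$ is a power of $p$. We add to the ideal of Theorem \ref{ideal} a monomial ideal whose first power is much worse than its higher powers. It is a variant of familiar examples, such as the one of Conca in \cite[Example 2.8]{HTT}.

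\begin{lemma}\label{partner}
Let $D\ge1$, let $B=k[a,b,c_1,\dots,c_D]$, and let
$$J=(a^4,a^3b,ab^3,b^4)+a^2b^2(c_1^{4q+1},\dots,c_D^{4q+1}).$$
Then $\depth B/J=0$. For $2\le j\le q$, we have $\depth B/J^j=D$ and $\reg B/J^j\le\reg B/J-D$.
\end{lemma}

\begin{proof}
The monomial $a^2b^2(c_1\cdots c_D)^{4q}$ is a nonzero element of the socle of $B/J$. So $\depth B/J=0$ and $\reg B/J\ge4qD+4\ge4q-1+D$. For $j\ge2$ we have $(a^4,a^3b,ab^3,b^4)^j=(a,b)^{4j}$, and hence $J^j=(a,b)^{4j}$. Thus $\depth B/J^j=D$ and $\reg B/J^j=4j-1$.
\end{proof}

\begin{theorem}\label{failure}
Let $D\ge1$, and let $I$ and $J$ be the ideals of Theorem \ref{ideal} and Lemma \ref{partner}. For all $2\le n\le q$, we have\par
{\rm (i)} $\depth R/(I+J)^n=D$, whereas $\delta_n(I,J)=0$,\par
{\rm (ii)} $\reg R/(I+J)^n\le\rho_n(I,J)-D$.
\end{theorem}

\begin{proof}
The terms with $(i,j)=(n,1)$ in the definitions of $\delta_n$ and $\rho_n$ show that
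$$\delta_n(I,J)=0\qquad\text{and}\qquad\rho_n(I,J)\ge\kappa+\reg B/J.$$
Since $J$ is a monomial ideal, Corollary \ref{onesided} applies. Its terms with $i=1$ are
$$\depth A/I+\depth B/J^n=D,\qquad\reg A/I+\reg B/J^n\le\kappa+\reg B/J-D.$$
By Theorem \ref{ideal}(ii) and Lemma \ref{partner}, its terms with $i\ge2$ satisfy
$$\depth I^{i-1}/I^i+\depth B/J^j\ge D,\qquad\reg I^{i-1}/I^i+\reg B/J^j\le\kappa-D+\reg B/J.$$
Taking the minimum and the maximum gives (i) and (ii).
\end{proof}

Together with Corollary \ref{equality}, this completes the answer to Question 1. It also shows that $\delta_n(I,J)$ cannot be repaired using the same data.

\begin{corollary}\label{noformula}
In positive characteristic, and for each $n\ge2$, the number $\depth R/(I+J)^n$ is not determined by $\dim A$, $\dim B$ and the numbers $\depth A/I^i$, $\depth B/J^i$ with $i\le n$.
\end{corollary}

\begin{proof}
Take $q\ge n$, and let $I$ and $J$ be as in Theorem \ref{failure}. Then $\depth A/I^i=0=\depth A/\mm^i$ for all $i\le n$. But $\depth R/(I+J)^n=D$, while $\depth R/(\mm+J)^n=0$ by Corollary \ref{onesided}.
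\end{proof}

\begin{remark}
The range of $n$ in Theorem \ref{failure} can be made as long as we like, but it has to be finite. For fixed $I$ and $J$ and $n\gg0$, the numbers $\delta_n(I,J)$ and $\rho_n(I,J)$ reduce to the asymptotic values of $\depth R/(I+J)^n$ and $\reg R/(I+J)^n$ found over any field in \cite[Theorems 4.6 and 5.6]{HTT}.
\end{remark}

We end with the two applications announced in the introduction. In both, $I$ is the ideal of Theorem \ref{ideal}.

\begin{proposition}\label{ass}
For $2\le n\le q$, we have $\mm\in\Ass A/I^n$ and $\mm\notin\Ass I^{n-1}/I^n$.
\end{proposition}

\begin{proof}
The first module has depth $0$ and the second has positive depth.
\end{proof}

\begin{proposition}\label{golod}
Let $I'\subset A'$ be a copy of $I\subset A$ in new variables. Then the ring $(A\otimes_kA')/(I+I')^n$ is not Golod for any $2\le n\le q$.
\end{proposition}

\begin{proof}
In a Golod ring, the product of two Koszul homology classes of positive degree is zero \cite[Section 5.2]{Av}. Take $\phi\in(I^q:\mm)\setminus I$, and let $\phi'\in A'$ be its copy. Consider the Koszul complex of $(A\otimes_kA')/(I+I')^n$ on all the variables. Let $e_1,\dots,e_r$ and $e_1',\dots,e_r'$ be the generators that correspond to the variables of $A$ and of $A'$. Then $\phi\,e_1\wedge\cdots\wedge e_r$ and $\phi'\,e_1'\wedge\cdots\wedge e_r'$ are cycles. Their product is nonzero because $\phi\phi'\notin I+I'$. It lies in the top homological degree, so it is not a boundary.
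\end{proof}

This last proof uses only part (iii) of Theorem \ref{ideal}. For $p=n=2$ it also works with the ideal of \cite[Example 3.9]{NT}.

\end{document}
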